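\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\renewcommand{\a}{\alpha}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Slow Fourier decay and Salem numbers]{Slow Fourier decay of self-similar measures and Salem numbers of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A80, 42A38, 11K16}
\keywords{Bernoulli convolution; Salem number; Logarithmic Fourier decay; Self-similar measure}

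\begin{abstract}
We show that for every Salem number of degree four, the Fourier transform of the associated Bernoulli convolution decays more slowly than any negative power of the logarithm. This answers a question of Varj\'u in the negative. For these contraction ratios, we determine all homogeneous self-similar measures with algebraic translations that have logarithmic decay. We also give non-homogeneous examples. The proofs use a geometric progression that stays unusually close to the integers, and a lower bound for the Fourier transform that comes from renewal theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix $\theta>1$, real numbers $a_1,\ldots,a_k$ and positive integers $l_1,\ldots,l_k$ with $\gcd(l_1,\ldots,l_k)=1$. They define the iterated function system (IFS)
\begin{equation}\label{eq:IFS}
f_i(y)=\theta^{-l_i}y+a_i,\qquad i=1,\ldots,k.
\end{equation}
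For positive weights $p_1,\ldots,p_k$ that add up to $1$, the \emph{self-similar measure} of this system is the unique probability measure $\mu$ with $\mu=\sum p_if_i\mu$. We call $\mu$ \emph{homogeneous} if all $l_i$ equal $1$. The basic example is the \emph{Bernoulli convolution} $\nu_\theta$, which is the law of $\sum_{j\ge0}\pm\theta^{-j}$ with independent fair signs.

We use the notation
\[
e(y)=e^{2\pi\mathbf{i}y},\qquad \wh\mu(\omega)=\int e(\omega y)\,d\mu(y),\qquad \|y\|=\dist(y,\Z).
\]
The measure $\mu$ is \emph{Rajchman} if $\wh\mu$ vanishes at infinity. It has \emph{logarithmic decay} if $\wh\mu(\omega)=O((\log|\omega|)^{-c})$ as $|\omega|\to\infty$ for some $c>0$.

Two classes of algebraic integers $\theta>1$ play a special role. In both, the other conjugates of $\theta$ lie in the closed unit disc. The number $\theta$ is \emph{Salem} if at least one of them is on the unit circle, and it is \emph{Pisot} otherwise. The conjugates of a Salem number are $\theta$, $\theta^{-1}$ and some pairs $\a,\bar\a$ of modulus $1$. In particular, it is a unit and its degree is even and at least $4$.

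Erd\H{o}s \cite{Erd} and Salem \cite{Sal} proved that $\nu_\theta$ fails to be Rajchman exactly when $\theta\ne2$ is Pisot. By a theorem of Br\'emont \cite{Bre}, every self-similar measure of \eqref{eq:IFS} other than a point mass is Rajchman if $\theta$ is not Pisot. For the rate of decay, we have the following result. Its first part builds on the work of Bufetov and Solomyak \cite{BS}; see also \cite{GM}.

\begin{thm}[Varj\'u--Yu {\cite[Corollaries 1.6 and 1.8]{VY}}]\label{th:VY}
Let $\theta$ be an algebraic integer, and let $\mu$ be a self-similar measure of \eqref{eq:IFS} that is not a point mass. Each of the following conditions implies that $\mu$ has logarithmic decay.
\begin{enumerate}
\item $\theta$ is neither Pisot nor Salem.
\item $a_1=0$ and $a_2/a_3$ is an algebraic number outside $\Q(\theta)$.
\end{enumerate}
\end{thm}

Thus, among algebraic integers, the Salem numbers are the only ones for which it was undecided whether $\nu_\theta$ has logarithmic decay. Varj\'u asked whether it does, and his question is recorded as Problem 2.6 in Sahlsten's survey \cite{Sah}.

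For Salem $\theta$, it has long been known that $\wh\nu_\theta$ has no power decay, see \cite{Kah} and \cite[Lemma 5.2]{PSS}. In the other direction, Marshall-Maldonado and Solomyak \cite[Appendix]{MS} recently obtained a very slow rate, which is expressed in terms of the iterated logarithm $\log^*$. Neither result decides the question. Baker and Banaji \cite{BB} constructed Rajchman self-similar measures with arbitrarily slow decay, but there the IFS is chosen according to the prescribed rate.

\begin{rem}
The closest work we know of is the preprint \cite{OA}, which announces that $\nu_\theta$ is singular for the Salem numbers of degree four in $(1,2)$. It drew our attention to this degree. Singularity alone does not exclude logarithmic decay, as Theorem \ref{th:VY} shows for $\theta>2$. We know \cite{OA} only from its abstract and use nothing from it. We claim no priority for any auxiliary construction that it may share with Section \ref{sc:prog}.
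\end{rem}

\subsection{Results in this paper}
We address two questions.
\begin{itemize}
\item[Q1:] Does $\nu_\theta$ have logarithmic decay when $\theta$ is a Salem number?
\item[Q2:] Can logarithmic decay fail for non-homogeneous measures with Salem $\theta$?
\end{itemize}
Throughout the paper, we put
\[
\kappa=\frac{\log2}{\log3}=0.6309\ldots
\]

Our main result gives a negative answer to Q1.

\begin{thm}\label{th:main}
Let $\theta$ be a Salem number of degree $4$. Let $\mu$ be a homogeneous self-similar measure of \eqref{eq:IFS} with $a_1,\ldots,a_k\in\Q(\theta)$ and arbitrary positive weights. Then there are $x>0$ and $C>0$ such that
\begin{equation}\label{eq:main}
|\wh\mu(x\theta^N)|\ge\exp\big(-C(\log N)^\kappa\big)
\end{equation}
for all integers $N\ge2$. In particular, $\nu_\theta$ does not have logarithmic decay.
\end{thm}

In terms of $\omega=x\theta^N$, the lower bound has the form $\exp(-C(\log\log\omega)^\kappa)$. Since $\kappa<1$, it eventually exceeds $(\log\omega)^{-c}$ for every $c>0$, and this happens at every scale. A concrete instance is $\theta=1.7220\ldots$, the largest real root of $X^4-X^3-X^2-X+1$.

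Combined with Theorem \ref{th:VY}, this yields a classification.

\begin{cor}\label{cr:class}
Let $\theta$ be a Salem number of degree $4$, and let $\mu$ be a homogeneous self-similar measure of \eqref{eq:IFS} with algebraic translations and $a_1\ne a_2$. Then $\mu$ has logarithmic decay if and only if
\[
\frac{a_i-a_1}{a_2-a_1}\notin\Q(\theta)
\]
for some $i$.
\end{cor}

The next result answers Q2. There are infinitely many Salem numbers of degree $4$, because the powers of one are again such numbers.

\begin{thm}\label{th:inhom}
Fix $l_1,\ldots,l_k\in\Z_{>0}$ with $\gcd(l_1,\ldots,l_k)=1$, rational numbers $a_1,\ldots,a_k$ and positive weights $p_1,\ldots,p_k$. For all but finitely many Salem numbers $\theta$ of degree $4$, the self-similar measure of \eqref{eq:IFS} satisfies \eqref{eq:main} for some $x,C>0$ and all $N\ge2$.
\end{thm}

Our starting point is the method of \cite{VY}. There, $|\wh\mu(\omega)|$ is bounded from above in terms of the sum of the numbers $\|(a_1-a_2)\omega\theta^{-j}\|^2$, with renewal theory taking care of the unequal contraction ratios. The sum is then studied through the conjugates of $\theta$. We run both steps in the opposite direction: we bound $|\wh\mu|$ from below by such sums, and we use the conjugates to make the sums small.

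We do not know whether the exponent $\kappa$ is optimal, and we do not decide whether $\nu_\theta$ has logarithmic decay for Salem numbers of degree $6$ or more. Section \ref{sc:higher} describes a Diophantine obstacle in those degrees.

\subsection{A result in number theory}
A theorem of Pisot \cite[Theorem 2.1]{Bug} says that $\sum_{n\ge0}\|x\theta^n\|^2$ diverges for all $x\ne0$ unless $\theta$ is Pisot. If $\theta$ is an algebraic integer that is neither Pisot nor Salem, then the sum of the first $N$ terms grows at least like a constant times $\log N$, see \cite[Proposition 5.5]{BS}. This estimate is the source of the first part of Theorem \ref{th:VY}. We show that it does not extend to Salem numbers.

\begin{thm}\label{th:NT}
For every Salem number $\theta$ of degree $4$, there is a real number $P>0$ such that
\[
\sum_{n=0}^N\|aP\theta^n\|^2=O\big((\log N)^\kappa\big)
\]
for each $a\in\Z[\theta]$. The implied constant depends on $\theta$ and $a$.
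\end{thm}

\subsection{Organization of the paper}
Section \ref{sc:lower} contains the lower bound for the Fourier transform of non-homogeneous measures. A more precise version of Theorem \ref{th:NT} is proved in Section \ref{sc:prog}. Theorems \ref{th:main} and \ref{th:inhom} and Corollary \ref{cr:class} are deduced in Section \ref{sc:appl}. Salem numbers of higher degree are the subject of Section \ref{sc:higher}.

\section{A lower bound for the Fourier transform}\label{sc:lower}

In this section, $\theta>1$ is arbitrary. The self-similarity of $\mu$ reads
\begin{equation}\label{eq:ss}
\wh\mu(\omega)=\sum_{i=1}^kp_i\,e(a_i\omega)\,\wh\mu(\theta^{-l_i}\omega).
\end{equation}
For homogeneous measures, it can be iterated to give an infinite product. In general, we use the following substitute, which is a partial converse to \cite[Theorem 1.5]{VY}.

\begin{prop}\label{pr:lower}
There are $\eta,C>0$, depending only on $l_1,\ldots,l_k$ and $p_1,\ldots,p_k$, with the following property. If $\omega\in\R$ satisfies $\|a_i\omega\theta^{-j}\|\le\eta$ for all $i$ and all $j\in\Z_{\ge0}$, then
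\[
|\wh\mu(\omega)|\ge\exp\Big(-C\sum_{j\ge0}\sum_{i=1}^k\|a_i\omega\theta^{-j}\|^2\Big).
\]
\end{prop}

The idea is to take logarithms in \eqref{eq:ss}. To first order, this gives the renewal equation of the random walk with steps $l_i$, with a purely imaginary forcing term. Therefore only the second order terms affect the modulus.

Put $\ell=\max l_i$ and $g_m=\sum_{i:\,l_i>m}p_i$, and let
\[
g(z)=\sum_{m=0}^{\ell-1}g_mz^m=\frac{1-\sum_ip_iz^{l_i}}{1-z}.
\]
The next lemma is the finitely supported case of the renewal theorem of Erd\H{o}s, Feller and Pollard \cite{EFP}. The numbers $b_m$ in it are the successive differences of the probabilities that the walk visits $m$.

\begin{lma}\label{lm:renewal}
We have $1/g(z)=\sum_{m\ge0}b_mz^m$ with real coefficients that satisfy $B:=\sum|b_m|<\infty$.
\end{lma}

\begin{proof}
If $|z|\le1$ and $\sum p_iz^{l_i}=1$, then $z^{l_i}=1$ for all $i$, so $z=1$. Since $g(1)>0$, the real polynomial $g$ has no zero in the closed unit disc.
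\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
All sequences in this proof are indexed by the integers $n\le0$. Let $F_n=\wh\mu(\omega\theta^n)$. Choose $y_{i,n}\in[-\eta,\eta]$ congruent to $a_i\omega\theta^n$ modulo $1$, and put $z_n=\max_i|y_{i,n}|$. By \eqref{eq:ss},
\[
F_n=\sum_ip_i\,e(y_{i,n})F_{n-l_i}.
\]
As $n\to-\infty$, both $z_n$ and $F_n-1$ are $O(\theta^n)$.

Let $A=4\pi B$. We first show by induction that if $\eta$ is small enough, then for all $n$ we have $F_n\ne0$ and the principal logarithm $d_n=\log(F_n/F_{n-1})$ satisfies $|d_n|\le A\eta$. This is clear for all sufficiently negative $n$, and there $d_n=O(\theta^n)$.

Suppose that the claim holds for all indices below $n$. Then
\[
\frac{F_n}{F_{n-1}}=\sum_ip_i\exp(\zeta_{i,n}),\qquad
\zeta_{i,n}=2\pi\mathbf{i}\,y_{i,n}-\sum_{m=1}^{l_i-1}d_{n-m}.
\]
The quantity $Z_n=\max_i|\zeta_{i,n}|$ is at most $(2\pi+\ell A)\eta$, which we may assume to be below $1/4$. Hence $F_n\ne0$, and Taylor's formula gives
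\[
d_n=\sum_ip_i\zeta_{i,n}+R_n,\qquad|R_n|\le C_1Z_n^2,
\]
with an absolute constant $C_1$. Writing $\bar y_n=\sum_ip_iy_{i,n}$, we can rearrange this as
\[
\sum_{m=0}^{\ell-1}g_md_{n-m}=2\pi\mathbf{i}\,\bar y_n+R_n.
\]
The same identity holds at all smaller indices, and the sequences involved are bounded. Convolving with $(b_m)$, we get
\begin{equation}\label{eq:d}
d_n=\sum_{m\ge0}b_m\big(2\pi\mathbf{i}\,\bar y_{n-m}+R_{n-m}\big).
\end{equation}
Therefore $|d_n|\le2\pi B\eta+BC_1(2\pi+\ell A)^2\eta^2$. This is at most $A\eta$ for small $\eta$, which completes the induction.

Now \eqref{eq:d} holds for all $n\le0$. We write $|\cdot|_2$ for the $\ell^2$ norm of a sequence. The norms below are finite, because the sequences decay geometrically. The definition of $\zeta_{i,n}$ and \eqref{eq:d} give
\[
|Z|_2\le2\pi|z|_2+\ell|d|_2,\qquad
|d|_2\le2\pi B|z|_2+BC_1(2\pi+\ell A)\eta\,|Z|_2.
\]
We take $\eta$ so small that $\ell BC_1(2\pi+\ell A)\eta\le1/2$. Then $|Z|_2\le4\pi(1+\ell B)|z|_2$.

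Finally, $b_m$ and $\bar y_n$ are real, so only the terms $R_n$ contribute to the real part of \eqref{eq:d}. It follows that
\[
\log|F_0|=\sum_{n\le0}\Real d_n\ge-B\sum_{n\le0}|R_n|\ge-BC_1|Z|_2^2\ge-C|z|_2^2,
\]
as required.
\end{proof}

\section{A geometric progression close to the integers}\label{sc:prog}

Here and in the next section, $\theta$ is a Salem number of degree $4$ with conjugates $\theta^{-1}$, $\a$ and $\bar\a$. The number $\a$ is not a root of unity, since it is conjugate to $\theta$. We denote by $\xi\mapsto\xi^*$ the automorphism of $\Q(\theta)$ with $\theta^*=\theta^{-1}$, and by $\s$ the embedding with $\s(\theta)=\a$. Note that $\s(\xi^*)=\overline{\s(\xi)}$. We put $H(\xi)=\max(|\xi|,|\xi^*|)$ and
\[
\Lambda=\{\xi\in\Q(\theta):\Tr(a\xi)\in\Z\text{ for all }a\in\Z[\theta]\}\supset\Z[\theta].
\]
As $\theta^{-1}\in\Z[\theta]$, we have
\begin{equation}\label{eq:trace}
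\xi\theta^j+\xi^*\theta^{-j}+2\Real\big(\s(\xi)\a^j\big)\in\Z
\qquad\text{for all }\xi\in\Lambda,\ j\in\Z.
\end{equation}

The first part of the following proposition contains Theorem \ref{th:NT}. The other two parts will keep us away from the zeros of $\wh\mu$.

\begin{prop}\label{pr:prog}
For each $Q\ge2$, there is a number $P=P(Q)>0$ such that the following hold, with $C_\theta=2\theta/(\theta-1)$.
\begin{enumerate}
\item For every $\xi\in\Lambda$, there is $C=C(\theta,Q,\xi)$ such that for all $N\ge2$,
\[
\sum_{n=-\infty}^N\|\xi P\theta^n\|^2\le C(\log N)^\kappa.
\]
\item For all $\xi\in\Lambda$ and $n\in\Z$, we have $\|\xi P\theta^n\|\le C_\theta H(\xi)+4|\s(\xi)|$.
\item For every $n\in\Z$, there are $j\in\Z$ and a sign $\e=\pm1$ such that one of the two inequalities
\[
\|\xi P\theta^n-\e\xi\theta^j\|\le\rho(Q,\xi),\qquad
\|\xi P\theta^n-\e\xi^*\theta^j\|\le\rho(Q,\xi)
\]
holds for all $\xi\in\Lambda$ simultaneously. Here $\rho(Q,\xi)$ does not depend on $n$, and it tends to $0$ as $Q\to\infty$ for each fixed $\xi$.
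\end{enumerate}
\end{prop}

We first describe the construction informally. By \eqref{eq:trace}, the distance of $\xi\theta^n$ from the integers is eventually at most about $D=|\s(\xi)|$. So the sum of squares grows only by $O(1)$ during $D^{-2}$ further steps. Among this many exponents, Dirichlet's theorem finds a $t$ with $|\a^t-1|=O(D^2)$. Replacing $\xi$ by $\xi(1-\theta^{-t})$ roughly doubles the sum of squares, and it replaces $D$ by $O(D^3)$. After $v$ repetitions, the sum is $O(2^v)$, and it stays so for $\exp(c3^v)$ steps.

The use of multipliers with small conjugates goes back to Salem \cite{Sal} and Kahane \cite{Kah}. The splitting in \eqref{eq:split} below follows the proof of \cite[Lemma 5.2]{VY}. The signs that appear are those of the Prouhet--Thue--Morse sequence.

\subsection{The choice of the exponents}
For $T\ge1$, let $q(T)$ be the integer $q\in[1,T]$ for which $|\a^q-1|$ is smallest. It is unique, because $\a$ is not a root of unity. The function $q(T)$ is non-decreasing, and Dirichlet's theorem gives
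\begin{equation}\label{eq:Dir}
|\a^{q(T)}-1|\le2\pi/T.
\end{equation}
By Baker's theorem on linear forms in logarithms \cite[Theorem 3.1]{Bak}, there is $C_0=C_0(\a)>0$ such that $|\a^q-1|\ge(2q)^{-C_0}$ for all integers $q\ge1$. Hence
\begin{equation}\label{eq:Baker}
q(T)\ge\tfrac12(T/2\pi)^{1/C_0}.
\end{equation}

We set $T_0=2\pi Q$ and $T_v=2\pi\cdot4^{v+1}Q^{2\cdot3^{v-1}}$ for $v\ge1$. For $v\ge0$, we define
\[
t_v=4^vq(T_v),\qquad D_v=\prod_{u<v}|\a^{t_u}-1|,
\]
so that $D_0=1$.

\begin{lma}\label{lm:t}
We have $D_1\le1/Q$, and for all $v\ge0$,
\[
t_{v+1}\ge4t_v,\qquad D_{v+1}\le D_v/2,\qquad t_vD_v^2\le64\pi Q.
\]
Moreover, there is $c=c(\theta)>0$ such that $\log(2t_v)\ge c3^v$ for all $v$, and $t_0\to\infty$ as $Q\to\infty$.
\end{lma}

\begin{proof}
The first displayed inequality holds because $T_v$ increases with $v$. By \eqref{eq:Dir}, we have $|\a^{t_v}-1|\le4^v\cdot2\pi/T_v$, that is,
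\[
|\a^{t_0}-1|\le Q^{-1},\qquad|\a^{t_v}-1|\le\tfrac14Q^{-2\cdot3^{v-1}}\quad(v\ge1).
\]
This proves $D_1\le1/Q$ and $D_{v+1}\le D_v/2$. Multiplying these bounds, we obtain $D_v\le4^{1-v}Q^{-3^{v-1}}$ for $v\ge1$. Since $t_v\le4^vT_v$, it follows that $t_vD_v^2\le128\pi$ for $v\ge1$. We also have $t_0D_0^2\le2\pi Q$. The last two claims follow from \eqref{eq:Baker}.
\end{proof}

For an integer $m\ge0$ with binary expansion $m=\sum m_v2^v$, we put
\[
s_m=\sum_vm_vt_v,\qquad\e_m=(-1)^{\sum_vm_v}.
\]
The number in Proposition \ref{pr:prog} is
\[
P=\prod_{v\ge0}(1-\theta^{-t_v})=\sum_{m\ge0}\e_m\theta^{-s_m}.
\]
The product converges, so $P>0$.

For $m\ge1$, let $v(m)$ be the exponent of $2$ in $m$. If $v=v(m)$, then $s_m-s_{m-1}=t_v-(t_0+\ldots+t_{v-1})$. By Lemma \ref{lm:t}, this gives
\begin{equation}\label{eq:gap}
\tfrac23t_{v(m)}\le s_m-s_{m-1}\le t_{v(m)}.
\end{equation}
In particular, the sequence $s_m$ is increasing. We write $S=\{s_m:m\ge0\}$ and $M(n)=\#\{m:s_m\le n\}$. If $w$ is the number of $v$ with $t_v\le N$, then $M(N)\le2^w$, and $c3^{w-1}\le\log(2N)$ unless $w=0$. Therefore
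\begin{equation}\label{eq:count}
M(N)=O\big((\log N)^\kappa\big)\qquad\text{for }N\ge2.
\end{equation}

Next we estimate the partial sums
\[
E_m=\sum_{0\le i<m}\e_i\a^{-s_i}.
\]

\begin{lma}\label{lm:E}
For $m\ge1$, we have $|E_m|\le2D_{v(m)}$. Consequently, $|E_m|\le2$ for all $m\ge0$, and $|E_m|\le2/Q$ for all even $m\ge0$.
\end{lma}

\begin{proof}
The range $0\le i<m$ is a disjoint union of blocks $[b,b+2^v)$ with $2^v\mid b$, one for each $v$ with $m_v=1$. For $0\le i<2^v$, we have $\e_{b+i}=\e_b\e_i$ and $s_{b+i}=s_b+s_i$. So the block contributes
\[
\e_b\a^{-s_b}\prod_{u<v}(1-\a^{-t_u}),
\]
which has modulus $D_v$. Hence $|E_m|\le\sum_{v\ge v(m)}D_v\le2D_{v(m)}$. The remaining claims follow from $E_0=0$, $D_0=1$ and $D_1\le1/Q$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:prog}}
Let $\xi\in\Lambda$ and $n\in\Z$. In the expansion $\xi P\theta^n=\sum_i\e_i\xi\theta^{n-s_i}$, we apply \eqref{eq:trace} to the finitely many terms with $s_i\le n$. Modulo $1$, this gives
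\begin{equation}\label{eq:split}
\xi P\theta^n\equiv\sum_{i:\,s_i>n}\e_i\xi\theta^{n-s_i}
-\sum_{i:\,s_i\le n}\e_i\xi^*\theta^{s_i-n}
-2\Real\big(\s(\xi)\a^nE_{M(n)}\big).
\end{equation}
In the two sums, the term with index $i$ has modulus at most $H(\xi)\theta^{-|n-s_i|}$. Since the $s_i$ are distinct integers, we get
\begin{equation}\label{eq:point}
\|\xi P\theta^n\|\le C_\theta H(\xi)\theta^{-\dist(n,S)}+2|\s(\xi)||E_{M(n)}|.
\end{equation}
Part (2) follows from this and Lemma \ref{lm:E}.

We turn to part (1). For $n\le N$, one of $s_0,\ldots,s_{M(N)}$ is a nearest point of $S$ to $n$. Thus
\[
\sum_{n\le N}\theta^{-2\dist(n,S)}\le(M(N)+1)\sum_{j\in\Z}\theta^{-2|j|}.
\]
For $n<0$, we have $E_{M(n)}=0$. For $m\ge1$, there are at most $t_{v(m)}$ integers $n$ with $M(n)=m$, by \eqref{eq:gap}. So Lemmata \ref{lm:t} and \ref{lm:E} give
\[
\sum_{n\le N}|E_{M(n)}|^2\le\sum_{m=1}^{M(N)}4t_{v(m)}D_{v(m)}^2\le256\pi Q\,M(N).
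\]
Part (1) now follows from \eqref{eq:point} and \eqref{eq:count}.

For part (3), let $s_m$ be a point of $S$ nearest to $n$, and put $u=n-s_m$. Then $M(n)=m$ if $u<0$, and $M(n)=m+1$ if $u\ge0$. By \eqref{eq:gap}, all other points of $S$ are at distance at least $t_0/3$ from $n$. Their total contribution to the two sums in \eqref{eq:split} is at most $C_\theta H(\xi)\theta^{-t_0/3}$. We put
\[
\rho(Q,\xi)=C_\theta H(\xi)\theta^{-t_0/3}+4|\s(\xi)|/Q,
\]
which tends to $0$ as $Q\to\infty$. We write $\approx$ for congruence modulo $1$ up to an error of at most $\rho(Q,\xi)$.

Suppose first that $m$ is even. Then $|E_m|\le2/Q$ and $E_{m+1}=E_m+\e_m\a^{-s_m}$. If $u<0$, then \eqref{eq:split} gives $\xi P\theta^n\approx\e_m\xi\theta^u$. If $u\ge0$, it gives
\[
\xi P\theta^n\approx-\e_m\big(\xi^*\theta^{-u}+2\Real(\s(\xi)\a^u)\big)\equiv\e_m\xi\theta^u,
\]
where we used \eqref{eq:trace}. So the first inequality in part (3) holds with $j=u$ and $\e=\e_m$.

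Now suppose that $m$ is odd. Then $|E_{m+1}|\le2/Q$ and $E_m=E_{m+1}-\e_m\a^{-s_m}$. If $u\ge0$, then $\xi P\theta^n\approx-\e_m\xi^*\theta^{-u}$. If $u<0$, then
\[
\xi P\theta^n\approx\e_m\big(\xi\theta^u+2\Real(\s(\xi)\a^u)\big)\equiv-\e_m\xi^*\theta^{-u}.
\]
So the second inequality holds with $j=-u$ and $\e=-\e_m$. The case distinction does not involve $\xi$, and the proof is complete.
\qed

\section{Applications to self-similar measures}\label{sc:appl}

Multiplying all translations by a positive integer only rescales $\mu$. We may therefore assume that $a_i\in\Z[\theta]$ in Theorem \ref{th:main} and that $a_i\in\Z$ in Theorem \ref{th:inhom}.

In the homogeneous case, we may also merge equal maps, so that the $a_i$ are distinct. We assume that at least two maps remain, since \eqref{eq:main} is trivial for a point mass. Iterating \eqref{eq:ss}, we obtain
\begin{equation}\label{eq:prod}
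\wh\mu(\omega)=\prod_{j\ge0}\phi(\omega\theta^{-j}),\qquad\phi(y)=\sum_{i=1}^kp_i\,e(a_iy).
\end{equation}
We begin with a lemma that controls the zeros of $\phi$.

\begin{lma}\label{lm:zeros}
Let $a_1,\ldots,a_k\in\Z[\theta]$ be distinct. There is $\delta>0$ such that
\[
\inf_{j\in\Z}|\phi(\xi\theta^j)|>0
\]
for every $\xi\in\Z[\theta]$ with $|\s(\xi)|\le\delta$.
\end{lma}

For the Bernoulli convolution, we have $\phi(y)=\cos2\pi y$, and no zero of this function is an algebraic integer. For general $\phi$, we replace this observation by the unit equation theorem.

\begin{thm}[see {\cite[Theorem 1.1]{ESS}}]\label{th:ESS}
Let $\Gamma$ be a finitely generated subgroup of $\C^\times$, and let $c_1,\ldots,c_r\in\C^\times$. The equation $c_1\gamma_1+\ldots+c_r\gamma_r=1$ has only finitely many solutions in $\Gamma^r$ for which no non-empty subsum of the left hand side vanishes.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lm:zeros}]
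We first show that $\phi$ has only finitely many zeros $y\in\Z[\theta]$ with $|\s(y)|\le1$. Given such a zero, choose a minimal non-empty vanishing subsum of $\sum p_ie(a_iy)$. It has at least two terms. We divide by one of them and apply Theorem \ref{th:ESS} with $\Gamma=e(\Z[\theta])$. We find that for some $i\ne i'$, the number $e((a_i-a_{i'})y)$ belongs to a finite set that does not depend on $y$. In other words,
\[
(a_i-a_{i'})y=b+n,
\]
where $n\in\Z$ and $b$ lies in a fixed finite subset of $\Z[\theta]$. Applying $\s$ and using $|\s(y)|\le1$, we see that $n$ is bounded. This leaves finitely many possibilities for $y$.

As $\phi(0)=1$, each of these zeros has $\s(y)\ne0$. We take $\delta\in(0,1]$ smaller than $|\s(y)|$ for all of them, and such that $2\delta\max_i|\s(a_i)|\le1/8$.

Let $\xi\in\Z[\theta]$ with $|\s(\xi)|\le\delta$. Since $|\s(\xi\theta^j)|=|\s(\xi)|$, we have $\phi(\xi\theta^j)\ne0$ for all $j$. As $j\to-\infty$, these values tend to $1$. As $j\to\infty$, we have $\|a_i\xi\theta^j\|\le1/8+o(1)$ by \eqref{eq:trace}, so $\Real\phi(\xi\theta^j)\ge1/2$ for large $j$. Hence the infimum is positive.
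\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\phi^*(y)=\sum p_ie(a_i^*y)$, and let $\delta$ be small enough for Lemma \ref{lm:zeros} to apply to both $\phi$ and $\phi^*$. By \eqref{eq:Dir}, there is $q\ge1$ such that $\xi_0=\theta^q-1$ satisfies $|\s(\xi_0)|=|\s(\xi_0^*)|\le\delta$. So there is $c_0>0$ with
\begin{equation}\label{eq:c0}
|\phi(\xi_0\theta^j)|\ge2c_0,\qquad|\phi^*(\xi_0^*\theta^j)|\ge2c_0
\qquad\text{for all }j\in\Z.
\end{equation}

Now we fix $Q$ so large that $2\pi\rho(Q,a_i\xi_0)\le c_0$ for all $i$, and we put $x=\xi_0P(Q)>0$. For each $n$, we apply part (3) of Proposition \ref{pr:prog} to the $k$ numbers $\xi=a_i\xi_0$ at once. It shows that $\phi(x\theta^n)$ is within $c_0$ of $\phi(\e\xi_0\theta^j)$ or of $\phi^*(\e\xi_0^*\theta^j)$, for some $j\in\Z$ and $\e=\pm1$. The functions $|\phi|$ and $|\phi^*|$ are even, so \eqref{eq:c0} yields
\begin{equation}\label{eq:away}
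|\phi(x\theta^n)|\ge c_0\qquad\text{for all }n\in\Z.
\end{equation}

Write $U_n=\sum_i\|a_ix\theta^n\|^2$. If $U_n\le1/(4\pi^2)$, then
\[
|\phi(x\theta^n)|\ge\Real\phi(x\theta^n)\ge1-2\pi^2U_n\ge\exp(-4\pi^2U_n).
\]
Together with \eqref{eq:away}, this gives a constant $C_2$ such that $|\phi(x\theta^n)|\ge\exp(-C_2U_n)$ for all $n$. By \eqref{eq:prod} and part (1) of Proposition \ref{pr:prog},
\[
|\wh\mu(x\theta^N)|\ge\exp\Big(-C_2\sum_{n\le N}U_n\Big)\ge\exp\big(-C(\log N)^\kappa\big).
\]
This is \eqref{eq:main}. Since $\log(x\theta^N)$ is comparable to $N$ for large $N$, logarithmic decay would give $|\wh\mu(x\theta^N)|=O(N^{-c})$. As $\kappa<1$, this is incompatible with \eqref{eq:main}.
\qed

\subsection{Proof of Corollary \ref{cr:class}}
An affine change of coordinates does not affect logarithmic decay. Since the IFS is homogeneous, a suitable change replaces each $a_i$ by $(a_i-a_1)/(a_2-a_1)$. So we may assume that $a_1=0$ and $a_2=1$. If all $a_i$ lie in $\Q(\theta)$, then Theorem \ref{th:main} rules out logarithmic decay. Otherwise, we may relabel the maps so that $a_3\notin\Q(\theta)$, and the second part of Theorem \ref{th:VY} applies.
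\qed

\subsection{Proof of Theorem \ref{th:inhom}}
To use Proposition \ref{pr:lower}, we need a non-zero element of $\Lambda$ all of whose conjugates are small. Put $\tau=\theta+\theta^{-1}>2$ and $\tau'=\a+\bar\a\in(-2,2)$. The minimal polynomial of $\theta$ is
\[
\Phi(X)=(X^2-\tau X+1)(X^2-\tau'X+1).
\]
By Euler's formula, $\Tr(\theta^j/\Phi'(\theta))$ is $0$ for $j=0,1,2$ and it is $1$ for $j=3$. Hence $\xi_0=\theta/\Phi'(\theta)$ belongs to $\Lambda$. Differentiating $\Phi$ at its roots, we find
\[
\xi_0=-\xi_0^*=\frac1{(\theta-\theta^{-1})(\tau-\tau')},\qquad
|\s(\xi_0)|=\frac1{\sqrt{4-\tau'^2}\,(\tau-\tau')}.
\]

The numbers $\Phi(1)=(2-\tau)(2-\tau')$ and $\Phi(-1)=(2+\tau)(2+\tau')$ are non-zero integers. So both $2-\tau'$ and $2+\tau'$ are at least $1/(\tau+2)$. One of them is at least $2$, whence $4-\tau'^2\ge2/(\tau+2)$. It follows that
\[
H(\xi_0)=O(\theta^{-2}),\qquad|\s(\xi_0)|=O(\theta^{-1/2})
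\]
for large $\theta$, with absolute implied constants.

Let $x=\xi_0P(2)>0$. The $a_i$ are fixed integers, so part (2) of Proposition \ref{pr:prog} gives $\|a_ix\theta^n\|=O(\theta^{-1/2})$, uniformly in $i$ and $n\in\Z$. The constant $\eta$ in Proposition \ref{pr:lower} does not depend on $\theta$. Thus that proposition applies to $\omega=x\theta^N$ for all $N$, provided that $\theta$ is large enough. Combining it with part (1) of Proposition \ref{pr:prog}, we obtain \eqref{eq:main}.

Only finitely many Salem numbers of degree $4$ lie below a given bound, because their minimal polynomials have bounded coefficients. This finishes the proof.
\qed

\section{Salem numbers of higher degree}\label{sc:higher}

Let $\theta$ now be a Salem number of degree $2h+2$. Let $\a_1,\ldots,\a_h$ be its conjugates on the upper half of the unit circle, and let $\s_1,\ldots,\s_h$ be the corresponding embeddings. We keep the notation $\xi^*$.

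In this setting, Dirichlet's theorem provides $t\le T$ with $\max_i|\a_i^t-1|=O(T^{-1/h})$. One step of the construction in Section \ref{sc:prog} then multiplies $\log(1/D)$ by $1+2/h$, while it still doubles the sum of squares. This is a gain only if $h=1$, which is why our results are confined to degree $4$.

On the other hand, a proof of logarithmic decay for biased Bernoulli convolutions would have a strong Diophantine consequence.

\begin{prop}\label{pr:higher}
Let $\mu$ be the self-similar measure of the maps $y\mapsto y/\theta$ and $y\mapsto y/\theta+1$ with weights $p$ and $1-p$, where $p\ne1/2$. Suppose that $\mu$ has logarithmic decay. Then for every $r\ge1$, there is $C>0$ such that
\[
\max_{1\le i\le h}|R(\a_i)|\ge T^{-C}
\]
whenever $T\ge2$ and $R(X)=\pm X^{n_1}\pm\ldots\pm X^{n_r}$ with integers $0\le n_1,\ldots,n_r\le T$ and $R(\theta)\ne0$.
\end{prop}

For $r=2$, the conclusion holds by Baker's theorem. We are not aware of any unconditional bound of this strength for general $r$.

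\begin{proof}
Constants in this proof may depend on $\theta$, $p$ and $r$. We have $|\phi|\ge|2p-1|>0$ everywhere, so $|\phi(y)|\ge\exp(-O(\|y\|^2))$ for all $y$.

By Minkowski's theorem, there is a non-zero $\xi\in\Z[\theta]$ with $|\xi^*|\le1$, with $|\s_i(\xi)|\le T^{-1/2}$ for all $i$, and with $|\xi|=O(T^h)$. For $n<0$, we have $\|\xi\theta^n\|\le\min(1,O(T^h\theta^n))$. For $n\ge0$, taking traces gives $\|\xi\theta^n\|\le\theta^{-n}+2hT^{-1/2}$. Therefore
\[
\sum_{n\le T}\|\xi\theta^n\|^2=O(\log T).
\]
By the triangle inequality, $x=\xi R(\theta)$ satisfies $\sum_{n\le0}\|x\theta^n\|^2=O(\log T)$.

Put $D=\max_i|R(\a_i)|\in(0,r]$ and $N=\lceil D^{-2}\rceil$. For $n\ge1$, taking traces gives $\|x\theta^n\|\le r\theta^{-n}+2hD$. So the terms with $1\le n\le N$ add only $O(1)$ to the sum of squares. By \eqref{eq:prod}, we conclude that
\[
|\wh\mu(x\theta^N)|\ge T^{-O(1)}.
\]

The norm of $x$ is a non-zero integer, and its images under the other embeddings have modulus at most $r$. Hence $|x|\ge r^{-2h-1}$. It follows that either $N=O(1)$ or $\log|x\theta^N|\ge\frac12N\log\theta$. In the second case, logarithmic decay gives $T^{-O(1)}=O(N^{-c})$. In both cases $N\le T^{O(1)}$, and the claim follows since $D\ge N^{-1/2}$.
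\end{proof}

\begin{thebibliography}{MMS26}

\bibitem[Bak75]{Bak}
A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem[BB26]{BB}
S. Baker and A. Banaji, \emph{Self-similar and self-conformal measures with slow Fourier decay}, arXiv:2602.05593.

\bibitem[Br\'e21]{Bre}
J. Br\'emont, \emph{Self-similar measures and the Rajchman property}, Ann. H. Lebesgue \textbf{4} (2021), 973--1004.

\bibitem[BS14]{BS}
A. I. Bufetov and B. Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. \textbf{260} (2014), 84--129.

\bibitem[Bug12]{Bug}
Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem[Erd39]{Erd}
P. Erd\H{o}s, \emph{On a family of symmetric Bernoulli convolutions}, Amer. J. Math. \textbf{61} (1939), 974--976.

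\bibitem[EFP49]{EFP}
P. Erd\H{o}s, W. Feller and H. Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.

\bibitem[ESS02]{ESS}
J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem[GM17]{GM}
X. Gao and J. Ma, \emph{Decay rate of Fourier transforms of some self-similar measures}, Acta Math. Sci. Ser. B \textbf{37} (2017), 1607--1618.

\bibitem[Kah71]{Kah}
J.-P. Kahane, \emph{Sur la distribution de certaines s\'eries al\'eatoires}, M\'em. Soc. Math. France \textbf{25} (1971), 119--122.

\bibitem[MMS26]{MS}
J. Marshall-Maldonado and B. Solomyak, \emph{Quantitative weak mixing for typical Salem substitution suspension flows}, arXiv:2601.15035.

\bibitem[Ope26]{OA}
OpenAI, \emph{Arithmetic classification and non-Pisot singularity for Bernoulli convolutions}, preprint, 2026, \texttt{github.com/openai/math}.

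\bibitem[PSS00]{PSS}
Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, in: Fractal geometry and stochastics II, Progr. Probab. 46, Birkh\"auser, 2000, 39--65.

\bibitem[Sah23]{Sah}
T. Sahlsten, \emph{Fourier transforms and iterated function systems}, arXiv:2311.00585.

\bibitem[Sal63]{Sal}
R. Salem, \emph{Algebraic numbers and Fourier analysis}, D. C. Heath, Boston, 1963.

\bibitem[VY22]{VY}
P. P. Varj\'u and H. Yu, \emph{Fourier decay of self-similar measures and self-similar sets of uniqueness}, Anal. PDE \textbf{15} (2022), 843--858.

\end{thebibliography}

\end{document}
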